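\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem*{theoremc}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\tall}{\mathrm{tall}}
\newcommand{\tS}{\widetilde{S}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\So}{\operatorname{SO}}
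\newcommand{\Int}{\operatorname{int}}

\begin{document}

\title{Complexity one torus actions on contact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study closed connected contact manifolds of dimension $2n+1\geq 5$ with an effective action of an $n$ dimensional torus. We give a complete set of invariants for them up to equivariant contactomorphism. The action need not be free, and the moment map may vanish.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $(M,\xi)$ be a closed connected cooriented contact manifold of dimension $2n+1$ on which a torus $T$ acts effectively by contactomorphisms. Averaging produces an invariant contact form $\alpha$. Its \textbf{moment map} $\Psi\colon M\to\ft^*$ is given by
\[
\la\Psi,\zeta\ra=\alpha(\zeta_M),\qquad \zeta\in\ft .
\]
Another choice of $\alpha$ multiplies $\Psi$ by a positive function. So the \textbf{zero fiber} $Z=\Psi^{-1}(0)$, the \textbf{moment cone} $C=\R_{\geq0}\cdot\Psi(M)$, and the map
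\[
\psi=\Psi/|\Psi|\colon M\sm Z\to\bS
\]
do not depend on $\alpha$. Here $\bS\subset\ft^*$ is the unit sphere of a fixed inner product. We write $B=C\cap\bS$, and $\Lambda\subset\ft$ is the kernel of the exponential map. An \textbf{isomorphism} is an equivariant contactomorphism that preserves the coorientations. The action is of \textbf{Reeb type} if $\la\Psi,\zeta\ra>0$ for some $\zeta$; such manifolds are $K$-contact.

The \textbf{complexity} of the action is $n+1-\dim T$. Complexity zero actions are the contact toric manifolds, which Lerman classified \cite{Le}; see also \cite{BG}. In this paper we treat the next case. A \textbf{complexity one contact manifold} is a manifold $M$ as above with $\dim T=n\geq2$.

Parts of this case are known. Lutz studied free circle actions in dimension three \cite{Lu1}. For locally free actions in any dimension, he showed that $\psi$ is a fibration knotted along $Z$ like an open book, and he gave criteria for equivariant classification \cite{Lu2}. Bourgeois constructed free examples from open books \cite{Bo}. Nozawa classified five dimensional $K$-contact manifolds of rank two \cite{No}; these are the actions of Reeb type with $n=2$. For $\So(3)$ actions in dimension five, see \cite{Ni}. To our knowledge, general complexity one torus actions have not been classified before, even in dimension five.

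In the symplectic category, complexity one torus actions were classified by Karshon in dimension four \cite{Ka}. In higher dimensions Karshon and Tolman classified them locally \cite{KT1}, and globally when no reduced space is a point \cite{KT2}. Their global theorem needs a proper moment map to a convex set, so it does not settle the contact problem by passing to the symplectization. When $Z\neq\emptyset$ the reduced spaces are not compact, and $C\sm\{0\}$ need not be convex. When $Z=\emptyset$ some reduced spaces may be points.

Our invariants live on the orbit space $Q=M/T$. The \textbf{label} of an orbit is its stabilizer together with its symplectic slice representation in the symplectization. The orbit is \textbf{regular} if this representation has a nonzero fixed vector, and \textbf{exceptional} otherwise. The \textbf{skeleton} is the set $S\subset Q$ of exceptional orbits, with their labels and with the map $\psi$. It is disjoint from $Z/T$. An \textbf{isomorphism of skeleta} is a homeomorphism that respects $\psi$ and the labels.

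A fiber of $\psi$ is \textbf{short} if it is one orbit, and \textbf{tall} otherwise. The subscript ``tall'' denotes the part of a set that lies over the tall values. We show that the closure in $Q$ of a tall fiber is a compact connected oriented surface with boundary $Z/T$. We call it a \textbf{page}. All pages are homeomorphic to one surface $\Sigma$. When $Z=\emptyset$, normalize $\alpha$ by $|\Psi|=1$. The \textbf{Duistermaat--Heckman function} $\varrho(u)$ is then the $d\alpha$-area of $\psi^{-1}(u)/T$.

A \textbf{flattening} is a continuous map from the union of the pages to $\Sigma$ that restricts to an orientation preserving homeomorphism on each page. Following \cite{KT2}, a \textbf{painting} is a continuous map $f\colon S_\tall\to\Int\Sigma$ that is injective on each fiber of $\psi$. Paintings $f$ and $f'$ are \textbf{equivalent} if there are an isomorphism of skeleta $i\colon S\to S'$ and an orientation preserving homeomorphism $\gamma\colon\Sigma\to\Sigma'$ such that $\gamma\circ f$ and $f'\circ i$ are homotopic through paintings. Unless $n=2$ and $C=\ft^*$, flattenings exist, and they all restrict to equivalent paintings. This defines the \textbf{painting of} $M$.

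\begin{theorema}[Uniqueness]
Let $M$ and $M'$ be complexity one contact manifolds with the same moment cone $C$. Assume that $n\geq3$ or that $C\neq\ft^*$. Then $M$ and $M'$ are isomorphic if and only if
\begin{itemize}
\item their pages are homeomorphic,
\item their skeleta are isomorphic and their paintings are equivalent,
\item in case the zero fibers are empty and all fibers are tall, their Duistermaat--Heckman functions coincide.
\end{itemize}
\end{theorema}

In the remaining case $Q$ is a closed three-manifold and $\psi$ is an open book on it with binding $Z/T$. Removing the finitely many orbits with infinite stabilizer leaves an orbifold $Q^\circ$ with a principal $T$-orbibundle. Its \textbf{Chern class} lies in $H^2_{\mathrm{orb}}(Q^\circ;\Lambda)$.

\begin{theoremb}[Uniqueness for open books in dimension five]
Let $M$ and $M'$ be complexity one contact manifolds with $n=2$ and moment cone $\ft^*$. They are isomorphic if and only if there is a homeomorphism $Q\to Q'$ that respects the bindings, the maps $\psi$, the orientations of the pages, the labels, and the Chern classes.
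\end{theoremb}

We also describe the actions that are not of Reeb type. A cone is \textbf{unimodular} if a lattice isomorphism carries it to $\R^{n-h}\times\R_{\geq0}^h$ for some $0\leq h\leq n$.

\begin{theoremc}
Let $M$ be a complexity one contact manifold that is not of Reeb type.
\begin{enumerate}
\item If $Z=\emptyset$, then $M$ is isomorphic to the hypersurface $\{|\Phi|=1\}$ in a local model of Section \ref{S:models}. This is a sphere bundle over a torus.
\item If $Z\neq\emptyset$, then $C$ is unimodular and every fiber is tall.
\end{enumerate}
Conversely, let $C$ be unimodular, and assume that $C\neq\ft^*$ or that $n\geq4$. Every compact connected oriented surface with nonempty boundary, every abstract skeleton over $C$ (Definition \ref{D:abstract}), and every painting of it are realized together by a complexity one contact manifold with moment cone $C$.
\end{theoremc}

Theorems A and B cover all complexity one contact manifolds. We do not determine which invariants occur for actions of Reeb type, or for $C=\ft^*$ with $n=2,3$.

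We use the general plan of \cite{KT1,KT2}: eliminate the form, pass to the quotient, and replace the quotient by a smooth surface bundle. Near the skeleton we proceed differently. We build compatible local toric actions from one auxiliary function and the normal form for elliptic singularities. (Global toric extensions of symplectic actions are discussed in \cite{Li}.) Short fibers are handled with Smale's theorem on $\Diff(S^2)$. This was proposed in \cite{KT2}, and it was used over a one dimensional base in \cite{Ka} and \cite{Ch}.

\section{Local models}\label{S:models}

Let $X=M\times\R_{>0}$ be the symplectization, with form $d(r\alpha)$ and moment map $\Phi=r\Psi$. We extend $\psi$ to $X\sm\Phi^{-1}(0)$ as $\Phi/|\Phi|$, and we identify $M\sm Z$ with the hypersurface $\{|\Phi|=1\}$.

\begin{theorem}[Local normal form \cite{GS,Ma}]
Let $p\in X$ have an $h$ dimensional stabilizer $H$, and let $\eta_0,\dots,\eta_h$ be the weights of its slice representation. A neighborhood of $T\cdot p$ is isomorphic, as a Hamiltonian $T$-manifold, to a neighborhood of the orbit $\{[t,0,\Phi(p)]\}$ in the \textbf{local model}
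\[
Y=T\times_H\C^{h+1}\times\fh^0,\qquad
\Phi([t,z,\nu])=\nu+\sum_j x_j\eta_j,\qquad x_j=\tfrac12|z_j|^2 .
\]
\end{theorem}

Here $\fh^0$ is the annihilator of $\fh$, and $\fh^*$ is embedded in $\ft^*$ by a splitting. Note that $\Phi(p)\in\fh^0$, since $\alpha(\zeta_M)$ vanishes wherever $\zeta_M$ does.

The action is effective, so $H$ is a codimension one subgroup of $(S^1)^{h+1}$. It is the kernel of a character $\lambda\mapsto\lambda^m$. The \textbf{exponent} $m\in\Z^{h+1}\sm\{0\}$ is unique up to sign. Table \ref{T:models} lists the types of orbits.

\begin{table}[h]
\centering
\begin{tabular}{|l|l|l|}\hline
\emph{exponent} & \emph{orbit} & \emph{fiber of $\Phi$}\\ \hline
$\pm e_j$ & regular & tall\\ \hline
entries of one sign, $\sum|m_j|\geq2$ & exceptional & tall\\ \hline
entries of both signs, $m\neq e_j-e_k$ & exceptional & short\\ \hline
$e_j-e_k$ & exceptional, called \textbf{Hopf} & short\\ \hline
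\end{tabular}
\vspace{.2cm}
\caption{Types of orbits.}\label{T:models}
\end{table}

At an exceptional orbit all the weights are nontrivial characters of $H$. They are distinct unless the orbit is Hopf. A regular model is a product $Y_0\times\C$, where $Y_0$ is a toric $T$-manifold determined by the unimodular cone $\Phi(Y_0)=Y_0/T$. So the quotient is a manifold with corners near regular orbits.

The torus $G=T\times_H(S^1)^{h+1}$ has dimension $n+1$ and acts on $Y$. The quotient $Y/G$ is $\R_{\geq0}^{h+1}\times\fh^0$, with coordinates $(x,\nu)$. Smooth $G$-invariant functions are smooth functions of $(x,\nu)$ \cite{Sc}. The fibers of $\Phi$ in $Y/G$ are pieces of lines in the direction $m$. The rational function $P=z^m$ is $T$-invariant, and $G/T\cong S^1$ rotates it with speed one.

Given $y=[t,z,\nu]$, let $I=\{j: z_j=0\}$. If $m|_I=0$, then $y$ is regular. Otherwise $G\cdot y=T\cdot y$, and $y$ has slice $\C^I$ and exponent $m|_I$. If $y$ is exceptional, then $I$ is the set of coordinates on which its stabilizer acts nontrivially. This has three consequences.
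\begin{enumerate}
\item[(a)] An exceptional orbit in $Y$ is determined by its label and its moment value.
\item[(b)] A choice of sign for the exponent at a non-Hopf exceptional orbit determines signs at the nearby non-Hopf exceptional orbits, in a way that depends only on the labels.
\item[(c)] All exceptional orbits near a Hopf orbit are Hopf.
\end{enumerate}

The next lemma is a variant of the trivializing homeomorphisms of \cite{KT1}.

\begin{lemma}\label{L:coord}
Let $y\in Y$ be exceptional, and let $w=Pe^{g}$, where $g$ is a smooth $G$-invariant complex function near $G\cdot y$.
\begin{enumerate}
\item If $y$ is tall and the sign of $m$ is chosen so that $P(y)=0$, then $(\Phi,w)$ is a homeomorphism from a neighborhood of $y$ in $Y/T$ to a neighborhood of $(\Phi(y),0)$ in $\Phi(Y)\times\C$.
\item If $y$ is short and $U$ is a small neighborhood of $\Phi(y)$ in $\Phi(Y)$, then $(\Phi,w)$ is a homeomorphism from the tall part of $\Phi^{-1}(U)/T$ to $U_\tall\times\CP^1$.
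\end{enumerate}
In both cases the map is a diffeomorphism near regular orbits and preserves the orientation of the fibers. Tall exceptional orbits occur only where $w$ is $0$ or $\infty$.
\end{lemma}

\begin{proof}
The derivative of $\log|w|^2$ in the direction $m$ is $\sum m_j^2/x_j+O(1)$, which is positive near $y$. On a tall fiber in $Y/G$, the function $|w|$ equals $0$ at an end where some $x_j$ with $m_j>0$ vanishes. It equals $\infty$ at an end where some $x_j$ with $m_j<0$ vanishes. The circle $G/T$ fixes the $T$-orbits over the ends, and elsewhere it rotates $w$ freely in the positive direction. So the map is a continuous bijection that preserves the orientation of the fibers. It is locally proper, hence a homeomorphism.

The same derivative shows that it is a diffeomorphism where $w\neq0,\infty$. At a regular orbit with $w=0$, exactly one coordinate $z_j$ with $m_j\neq0$ vanishes, and $m_j=1$. Then $w$ is $z_j$ times a nonvanishing smooth function. The case $w=\infty$ is symmetric.
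\end{proof}

\section{The zero fiber and the moment cone}

\begin{lemma}\label{L:zero}
Every orbit in $Z$ is regular, and $Z/T$ is a finite union of circles. Each circle has a neighborhood in $Q$ that is identified, by coordinates $(\Psi,s)$, with $\{u\in C_0:|u|<\epsilon\}\times S^1$ for a unimodular cone $C_0$. Near each of its orbits, $M$ is equivariantly diffeomorphic to $Y_0\times\R$, where $\Psi$ is the moment map of $Y_0$ and $s$ is the coordinate on $\R$.
\end{lemma}

\begin{proof}
Let $p\in Z$. At $(p,1)\in X$, the Reeb field and $\partial_r$ are fixed by the stabilizer, lie in $\ker d\Phi$, and span a symplectic plane. So the slice has a fixed vector, and the model is $Y_0\times\C$. The invariant function $r$ has nonzero derivative along the factor $\C$. Hence $M=\{r=1\}$ is locally $Y_0\times\R$. It follows that $Z/T$ is a closed one-manifold, and that the cone $\Phi(Y_0)$ is locally constant along it. For $s$, take any smooth invariant extension of a parametrization of the circle.
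\end{proof}

Suppose that $Z=\emptyset$, and extend $\varrho$ homogeneously, so that $\varrho(u)$ is the area of $\Phi^{-1}(u)/T$. A \textbf{wall} is a hyperplane $\fh^0$, where $H$ is a one dimensional stabilizer whose two weights have opposite signs. By the Duistermaat--Heckman theorem and the wall crossing formula \cite[Section 3.5]{GLS}, $\varrho$ is continuous and piecewise linear in the interior of the moment image. Its slope across a wall drops strictly at generic values of such orbits, and it has no other corners; compare \cite{CKi}. The same holds for the areas of the components of the fibers. So along a generic great circle in $\bS$,
\begin{equation}\label{E:concave}
\varrho''+\varrho\leq0 .
\end{equation}
A positive function that satisfies \eqref{E:concave} cannot live on a circle or on an interval longer than $\pi$.

\begin{lemma}\label{L:convex}
The set $C$ is a convex polyhedral cone, and $\psi\colon M\sm Z\to B$ is open with connected fibers. If $Z\neq\emptyset$, then $C=C_0$ and all fibers are tall. If $Z=\emptyset$, then $C\neq\ft^*$ and $\varrho$ is concave on $\Int C$.
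\end{lemma}

\begin{proof}
For $n\geq3$, the first sentence is the theorem of Chiang and Karshon \cite{CK}. If $Z\neq\emptyset$, then $C_0\cap\bS$ is the image of a punctured neighborhood from Lemma \ref{L:zero}. It is open and closed in $B$, so $C=C_0$. Every fiber meets this neighborhood, so it is tall. If $Z=\emptyset$, then \eqref{E:concave} excludes $B=\bS$, and concavity follows from the description of the corners of $\varrho$.

Let $n=2$. Remove the open set $\{|\Psi|<\epsilon\}$ from $M$. The rest is compact, and it is connected because $Z$ has codimension at least two. By the local models, $\psi$ is locally an open map onto an arc with connected fibers. So the space $\widetilde B$ of components of its fibers is a compact connected one-manifold immersed in $\bS$, and the projection to $\widetilde B$ is open \cite{CDM}. If $Z\neq\emptyset$, the boundary of one removed tube maps onto an open and closed subset of $\widetilde B$ that projects bijectively to $C_0\cap\bS$. If $Z=\emptyset$, then \eqref{E:concave} shows that $\widetilde B$ is an interval of length at most $\pi$. In both cases $\widetilde B=B$, and we conclude as before.
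\end{proof}

In particular, $C$ agrees near $\Phi(p)$ with the moment image of the local model at $p$. The short fibers are the orbits that are short in Table \ref{T:models}, and they lie over a closed subset of $\partial B$. If $B\neq\bS$, then every set between $\Int B$ and $B$ contracts to an interior point along great circles.

\section{Eliminating the contact form}

\begin{definition}
A \textbf{$\psi$-$T$-diffeomorphism} between invariant open subsets of $M$ and $M'$ is an equivariant diffeomorphism $F$ that preserves the orientations of the tall fibers and satisfies $F^*\Psi'=e^{a}\Psi$ for a smooth function $a$.
\end{definition}

Away from $Z$ the last condition says that $\psi'\circ F=\psi$. For a one-form $\alpha$, write $\vol(\alpha)=\alpha\wedge(d\alpha)^n$. The following is the contact counterpart of \cite[Proposition 3.3]{KT1}. For free actions, compare \cite{Lu2}.

\begin{proposition}\label{P:gray}
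On the affine space of invariant one-forms with a given moment map, $\vol$ is an affine map. Consequently, $M$ and $M'$ are isomorphic if there is a $\psi$-$T$-diffeomorphism $M\to M'$.
\end{proposition}

\begin{proof}
Near a free orbit write $\alpha=\sum\Psi_j\,d\theta_j+\beta$, where the $\theta_j$ are coordinates on $T$ and $\beta$ comes from the quotient. A form of top degree contains each $d\theta_j$ once. So in each term of $\vol(\alpha)$, exactly $n$ of the $n+1$ factors supply a $d\theta_j$, and the remaining factor supplies $\beta$ or $d\beta$. Thus $\vol(\alpha)$ is linear in $\beta$. Free orbits are dense, so the first claim follows. Where $|\Psi|=1$, the computation gives
\begin{equation}\label{E:vol}
\vol(\alpha)=c_n\,d\theta_1\wedge\dots\wedge d\theta_n\wedge\psi^*\sigma_\bS\wedge d\beta ,
\end{equation}
with $c_n$ a nonzero constant and $\sigma_\bS$ the volume form of $\bS$. On a fiber of $\psi$, the form $d\beta$ is the reduced form.

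Let $F$ be a $\psi$-$T$-diffeomorphism. The contact forms $e^a\alpha$ and $F^*\alpha'$ have the same moment map, and by \eqref{E:vol} they induce the same orientation. So the segment between them consists of invariant contact forms. The isotopy given by Gray's theorem is equivariant, because its generating vector field is determined by the forms.
\end{proof}

\section{Passing to the quotient}

\begin{definition}
A \textbf{$\psi$-diffeomorphism} is a homeomorphism $Q\to Q'$ that lifts to a $\psi$-$T$-diffeomorphism near every orbit.
\end{definition}

We use the following result in the way it is used in \cite[Section 4]{KT1}.

\begin{theorem}[\cite{HS}]
An equivariant diffeomorphism of a $T$-manifold that sends each orbit to itself has the form $p\mapsto\tau(p)\cdot p$, where $\tau$ is a smooth invariant function with values in $T$.
\end{theorem}

Let $\mathcal T$ be the sheaf on $Q$ of smooth invariant functions with values in $T$. The sheaf of smooth invariant functions with values in $\ft$ is fine, so
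\begin{equation}\label{E:sheaf}
H^k(Q;\mathcal T)\cong H^{k+1}(Q;\Lambda),\qquad k\geq1 .
\end{equation}
Local lifts $F_a$ of a $\psi$-diffeomorphism $g$ satisfy $F_a=\tau_{ab}\cdot F_b$ for a cocycle $\tau_{ab}$ in $\mathcal T$. Let $o(g)\in H^2(Q;\Lambda)$ be its class.

\begin{lemma}\label{L:lift}
Let $g\colon Q\to Q'$ be a $\psi$-diffeomorphism.
\begin{enumerate}
\item If $o(g)=0$, then $M$ and $M'$ are isomorphic.
\item If $Z=\emptyset$ and $\Sigma_u$ is the page over a regular value $u$, then
\[
\varrho'(u)-\varrho(u)=\pm\la u,o(g)[\Sigma_u]\ra .
\]
\item If $n=2$, $C=\ft^*$, and $g$ respects the Chern classes, then $o(g)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $o(g)=0$, the local lifts can be corrected by sections of $\mathcal T$ so that they agree. Apply Proposition \ref{P:gray}.

(2) On $\psi^{-1}(u)$ the forms $F_a^*\alpha'-\alpha$ are basic, and they differ on overlaps by $\la u,d\log\tau_{ab}\ra$. So their differentials define a basic two-form that represents $\pm\la u,o(g)\ra$ under the \v Cech--de Rham isomorphism. Its integral is $\varrho'(u)-\varrho(u)$.

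(3) Over $Q^\circ$, the two orbibundles differ by the principal bundle with cocycle $\tau_{ab}$. So $o(g)$ maps to zero in $H^2_{\mathrm{orb}}(Q^\circ;\Lambda)$. Restriction from $Q$ to the underlying space of $Q^\circ$ is injective on $H^2$, because we remove finitely many points from a three-manifold. Pullback from the underlying space to the orbifold is injective on $H^2$ by the Leray spectral sequence, because $H^1(\Z/k;\Lambda)=0$.
\end{proof}

\section{Toric grommets}\label{S:grommets}

Let $S_0\subset S$ be the set of exceptional orbits that are not Hopf. It is compact by (c). In this section we work with germs along $S_0$ in $X/T$.

Such a germ is a \textbf{base function} if near each point of $S_0$ it is a smooth function of $\psi$. Every open cover of $S_0$ admits a subordinate partition of unity by base functions. Indeed, each point has arbitrarily small neighborhoods in $S_0$ that map properly to an open subset of $\bS$. A bump function on that subset, extended by zero, is a base function.

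A \textbf{grommet} at $s\in S_0$ is an isomorphism of Hamiltonian $T$-manifolds from a $G$-invariant neighborhood of the central orbit of the local model onto a neighborhood of $s$ in $X$. The name comes from \cite{KT1}. A grommet transports the action of $G$ to $X$.

\begin{theorem}[\cite{El,DM}; see also \cite{MZ}]\label{T:elliptic}
Let $\mathcal O$ be a compact nondegenerate elliptic orbit of dimension $k$ of a smooth integrable system on a symplectic manifold of dimension $2N$. A neighborhood of $\mathcal O$ is symplectomorphic to a neighborhood of $T^k\times\{0\}$ in $T^*T^k\times\C^{N-k}$, in such a way that the system becomes the standard toric moment map followed by a diffeomorphism.
\end{theorem}

\begin{proposition}\label{P:toric}
One can choose a grommet at each point of $S_0$ so that any two of them define the same toric action near every point of $S_0$ that they both contain.
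\end{proposition}

\begin{proof}
Let $s\in S_0$ have stabilizer $H$. The slice $V=\C^{h+1}$ is the sum of the nontrivial isotypic components of the tangent space. Let $\Phi_V=\sum x_j\eta_j$ be its moment map. If $K$ is a smooth invariant function near $s$, then $dK$ vanishes on $V$ and on the orbit. So $K-\la\Phi,\zeta\ra$ is critical at $s$ for some $\zeta$. Its quadratic part on $V$ is an $H$-invariant form $q$, well defined modulo the components of $\Phi_V$.

Every $H$-invariant quadratic form is a combination $\sum c_jx_j$, except when $\pm m$ is $e_j+e_k$ or $2e_j$. In these two tall cases there is one more term, $\operatorname{Re}(az_jz_k)$ or $\operatorname{Re}(az_j^2)$. We say that $K$ is \emph{$m$-positive} at $s$ in the following situations:
\begin{itemize}
\item $s$ is short and $\sum c_jm_j>0$;
\item $m\geq0$ and $q$ is positive on $\Phi_V^{-1}(0)\sm\{0\}$;
\item $m\leq0$ and $q$ is negative on $\Phi_V^{-1}(0)\sm\{0\}$.
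\end{itemize}
This is a convex condition on $q$. If $q=\sum c_jx_j$, it reads $\sum c_jm_j>0$ in every case. In the two special cases, a positive $q$ becomes definite after adding a component of $\Phi_V$. It can then be diagonalized by an $H$-equivariant symplectic change of coordinates. So if $K$ is $m$-positive, then $q$ and the components of $\Phi_V$ span $x_0,\dots,x_h$ in suitable coordinates. In other words, $s$ is a nondegenerate elliptic orbit of the integrable system $(\Phi,K)$.

Cover $S_0$ by finitely many arbitrary grommets, indexed by $c$. Let $m_c$ be their exponents, and put $K_c=\sum_j m_{c,j}x_j$. This function is $G$-invariant and has positive derivative in the direction $m_c$. So at each point of $S_0$ in the grommet, it is positive for the restriction of $m_c$. Let $\chi_c$ be a subordinate partition of unity by base functions. Given $s\in S_0$ and a sign for its exponent $m$, put
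\[
K=\sum_c\chi_c\,\varepsilon_cK_c ,
\]
where $\varepsilon_c=\pm1$ is chosen so that $\varepsilon_cm_c$ restricts to $m$. By (b), this defines a germ along $S_0$ up to sign. The derivatives of the $\chi_c$ change $q$ only by components of $\Phi_V$. Hence $K$ is $m$-positive at $s$, by convexity.

Theorem \ref{T:elliptic} now gives a Hamiltonian action of an $(n+1)$ dimensional torus near $s$, whose moment map is related to $(\Phi,K)$ by a diffeomorphism. A function of this moment map generates a circle action only if it is affine with integral linear part. So this torus contains $T$, and the local normal form for it is a grommet at $s$. For the same reason, two such tori agree near every point of $S_0$ where both are defined.
\end{proof}

From now on all grommets are chosen as in Proposition \ref{P:toric}.

\begin{lemma}\label{L:ratio}
Let $s\in S_0$ lie in two grommets with models $Y_a$ and $Y_c$. Choose the signs of their exponents so that they agree at $s$. Then near $s$,
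\[
P_c=P_a\,e^{f_{ac}},
\]
with $f_{ac}$ smooth and $G$-invariant. As a function on $Y_a/G$, the real part of $f_{ac}$ depends only on the two models and on the position of $s$ in them.
\end{lemma}

\begin{proof}
The coordinates that vanish at $s$ in the two models are matched by their weights, which are distinct. Matched coordinates have the same weight for the stabilizer of $s$ in $G$, and they vanish transversally on the fixed set of the same circle. So their ratio is smooth and nonzero. The other coordinates do not vanish at $s$. Hence $P_c/P_a$ is smooth and nonzero. It is $G$-invariant because $G/T$ rotates both functions with speed one.

Matched functions $x_j$ are equal, since they generate the same circle and vanish at $s$. Together with $\Phi$, they determine a point of $Y_a/G$ and a point of $Y_c/G$. So the transition map between these quotients is determined by the models, and so is $|P_c/P_a|$.
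\end{proof}

Choose finitely many grommets $c$ that cover $S_0$, and a subordinate partition of unity $\chi_c$ by base functions. Near $s\in S_0$, choose a sign for the exponent and a grommet $a$ that contains $s$. Define the \textbf{fiber coordinate}
\begin{equation}\label{E:w}
w=P_a\exp\Bigl(\sum_c\chi_cf_{ac}\Bigr).
\end{equation}
Changing $a$, the branches of the $f_{ac}$, or the sign has the effect
\begin{equation}\label{E:transition}
w\longmapsto e^{\sqrt{-1}\,\varphi}\,w^{\pm1},\qquad \varphi\text{ a real base function}.
\end{equation}
Since $S_0$ is compact, we may assume that the functions $w$ are defined, and that \eqref{E:transition} holds, on a neighborhood of $S_0$.

\section{Flattening the quotient}

Let $R\subset B$ be the compact set of values of the short orbits in $S_0$. Let $O$ be a small open neighborhood of $R$ in $B$, and put $B_1=B_\tall\cup O$. A function on a subset of $\bS$ is called smooth if it locally extends to a smooth function.

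We build the \textbf{associated surface bundle} $E\to B_1$ from the tall fibers in $Q$.
\begin{itemize}
\item Near regular orbits, use the smooth structure of the quotient.
\item Near $S_0$, use the charts $(\psi,w)$. They are compatible with each other and with the previous ones, by \eqref{E:transition} and Lemma \ref{L:coord}.
\item Over $O$, extend the charts $U_\tall\times\CP^1$ to $U\times\CP^1$. This replaces each short orbit over $O$ by a sphere.
\item Near $Z/T$, use the collar coordinates $(\psi,|\Psi|,s)$ of Lemma \ref{L:zero}, and add the boundary $B\times(Z/T)$ at $|\Psi|=0$.
\end{itemize}
The projection to $B_1$ is proper, and each chart consists of $\psi$ and coordinates along the fiber. So $E$ has a connection that is trivial on the collar, and $E$ is a smooth fiber bundle. Its fibers over tall values are the pages. They are connected by Lemma \ref{L:convex}, and they are spheres if some fiber is short, by Lemma \ref{L:coord}. By \eqref{E:transition}, the fibers over $O$ carry round metrics and two distinguished \textbf{poles} $w=0,\infty$.

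We need the following facts about a compact surface $\Sigma$ with nonempty boundary \cite{Sm,ES,Ha}. The group of diffeomorphisms that are the identity near $\partial\Sigma$ has weakly contractible components. Its inclusion into the group of homeomorphisms that fix $\partial\Sigma$ is a weak homotopy equivalence.

\begin{proposition}\label{P:flat}
Assume that $n\geq3$ or that $C\neq\ft^*$. Then $E$ has a smooth trivialization that is standard on the collar. In particular, flattenings exist. The paintings given by two flattenings are equivalent, with $i$ the identity.
\end{proposition}

\begin{proof}
If $B\neq\bS$, use parallel transport along the contraction of $B_1$. If $B=\bS$, then $Z\neq\emptyset$ and $n\geq3$. The clutching map $S^{n-2}\to\Diff(\Sigma,\partial\Sigma)$ is then null homotopic.

Two flattenings differ by a family of homeomorphisms of $\Sigma$, parametrized by $B_\tall$ and constant on $\partial\Sigma$. This family is homotopic to a constant one. Indeed, either $B_\tall$ is contractible, or $B_\tall=\bS$ is simply connected and the facts above apply.
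\end{proof}

Let $\tS$ be the closure of $S_\tall$ in $E$. In a short model, the pole $w=0$ over a value $u$ belongs to $\tS$ exactly when
\begin{equation}\label{E:pole}
u=\nu+\sum x_j\eta_j\quad\text{for some }x\geq0\text{ with}\sum_{m_j>0,\ x_j=0}m_j\geq2 ,
\end{equation}
and similarly for $w=\infty$. So $\tS$ is compact, and $\psi$ is locally injective on it. It contains at least one pole over each point of $R$, and over $O$ it contains only poles.

\begin{lemma}\label{L:push}
Let $f_0,f_1\colon\tS\to\Int\Sigma$ be continuous and injective on each fiber. If their restrictions to $S_\tall$ are homotopic through paintings, then $f_0$ and $f_1$ are homotopic through maps that are injective on each fiber.
\end{lemma}

\begin{proof}
In a short model, consider the vector
\[
v=\sum_{m_j>0}m_j\eta_j=\sum_{m_j<0}|m_j|\eta_j .
\]
If $u\in\Phi(Y)$ and $t>0$, then $u+tv$ is a tall value. The second expression for $v$ shows that adding $tv$ preserves condition \eqref{E:pole}. The first shows the same for the other pole. Let $b\geq0$ be a small bump function supported in the chart. The homotopy that sends $u$ to the unit vector in the direction $u+tb(u)v$ therefore lifts to $\tS$, by keeping each pole at the same pole.

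Compose finitely many such homotopies, with bump functions whose positivity sets cover $R$. We obtain maps $r_t\colon\tS\to\tS$ that send each fiber injectively into a fiber, with $r_0=\mathrm{id}$ and $r_1(\tS)\subset S_\tall$. Then $f_0\simeq f_0r_1\simeq f_1r_1\simeq f_1$, through maps of the required kind.
\end{proof}

\section{Maps between quotients}

Let $M$ and $M'$ have the same moment cone, and let $i\colon S\to S'$ be an isomorphism of skeleta. The grommets at $s\in S_0$ and at $i(s)$ have the same model. By (a), after shrinking them, $i$ is the identity in this model. We define $w$ and $w'$ by \eqref{E:w}, using corresponding grommets and the same functions $\chi_c$. We also use the same set $O$. Then the poles of $E$ and $E'$ correspond, and $i$ extends to a homeomorphism $\tS\to\tS'$.

An \textbf{isomorphism} $g\colon E\to E'$ is a smooth bundle isomorphism that preserves the orientations of the fibers and is the identity in collar coordinates near the boundary. It is \textbf{rigid} if it restricts to $i$ on $\tS$ and has the form
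\[
w'=e^{\sqrt{-1}\,\varphi(u)}\,w
\]
near $\tS$ and on all fibers over a neighborhood of $R$.

\begin{theorem}[\cite{Sm,LW}]\label{T:smale}
There is a strong deformation retraction $\Pi_\kappa$, $0\leq\kappa\leq1$, of $\Diff^+(S^2)$ onto $\So(3)$ that takes smooth families to smooth families.
\end{theorem}

It follows that $\So(2)$ is weakly equivalent to the subgroup of $\Diff^+(S^2)$ that fixes both poles.

\begin{lemma}\label{L:rigid}
Let $g\colon E\to E'$ be an isomorphism.
\begin{enumerate}
\item If $g|_{\tS}$ is homotopic to $i$ through injective maps $\tS\to E'$ over $B_1$, then $g$ is isotopic to an isomorphism that restricts to $i$.
\item If $g|_{\tS}=i$, then $g$ is isotopic relative to $\tS$ to a rigid isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Call a map $\tS\to E'$ over $B_1$ smooth if it is locally $\psi$ followed by a smooth local section. Both ends of the homotopy are smooth. Embed $E'$ in $B_1\times\R^N$, patch local approximations with a partition of unity by base functions, and retract to the fibers. This approximates the homotopy by a smooth one with the same ends. Injectivity survives, because the pairs of distinct points of $\tS$ in a common fiber form a compact set.

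Near each point of the track of the homotopy, its velocity extends to a vertical vector field. Patch these fields with a partition of unity, keeping the support compact and away from the boundary. The flow gives the isotopy.

(2) We take three steps.

First we make $g$ preserve both poles over a neighborhood of $R$. Over a point of $R$, one pole lies in $\tS$ and is sent to the corresponding pole. So the image of the other pole is joined to its own corresponding pole by a unique shortest geodesic, which avoids the first. By continuity, over a neighborhood of $R$ we can slide the images of both poles along shortest geodesics without collision. This motion is stationary on $\tS$. Extend it to an isotopy as in (1), and cut off its vector field by a function on $B_1$.

Next we make $g$ a rotation over a neighborhood of $R$. There $g$ is a section of a bundle whose fiber is the group of diffeomorphisms that fix both poles. The rotations form a weakly equivalent subbundle. So $g$ can be deformed smoothly into it, and the deformation can be cut off by a function on $B_1$.

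Finally, near a point of $\tS$ choose the sign so that the point has $w=0$. Write $g$ as $w'=a(u)+k(u,w)$ with $k(u,0)=0$. The function $a$ vanishes at the points of $\tS$ in the chart. The maps
\[
w'=t\,a(u)+k(u,tw)/t,\qquad 0\leq t\leq1,
\]
join $g$ to a map that is real linear in $w$ and has positive determinant. The polar decomposition joins the latter to a rotation. Both paths are unchanged when $w$ and $w'$ are multiplied by phases that depend on $u$. So they define an isotopy of germs along $\tS$. It fixes $\tS$, and it is constant where $g$ is already a rotation. Cut off its generating vector field outside a neighborhood of $\tS'$, and integrate.
\end{proof}

\begin{lemma}\label{L:local}
A rigid isomorphism induces a homeomorphism $Q\to Q'$ that lifts to a $\psi$-$T$-diffeomorphism near every orbit that is not Hopf.
\end{lemma}

\begin{proof}
On the tall fibers and on $Z/T$ the homeomorphism is given by $g$. On the short fibers it is determined by $\psi$, and it is continuous there because $\psi$ is then proper.

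Near a regular orbit outside $Z$, both manifolds have the same model $Y_0\times\C$, since $Y_0$ is determined by $C$. The map has the form $(u,z)\mapsto(u,k(u,z))$, and it lifts to $(y,z)\mapsto(y,k(\Phi(y),z))$. Near $Z$ it lifts to the identity of $Y_0\times\R$.

Near a point of $S_0$, identify both manifolds with the model $Y_a$. By \eqref{E:w}, we have $w=P_ae^{f}$ and $w'=P_ae^{f'}$, with $f$ and $f'$ smooth and $G$-invariant. By Lemma \ref{L:ratio}, they have the same real part. Choose $\zeta$ in the Lie algebra of $G$ that rotates $P_a$ with speed one, and put $\theta=\varphi+\operatorname{Im}(f-f')$. The map
\[
y\longmapsto\exp\bigl(\theta(y)\zeta\bigr)\cdot y
\]
is an equivariant diffeomorphism that preserves $\Phi$. It pulls back $w'$ to $e^{\sqrt{-1}\,\varphi}w$, so it is a lift by Lemma \ref{L:coord}.
\end{proof}

\begin{proposition}\label{P:hopf}
If there is a rigid isomorphism $E\to E'$, then there is a $\psi$-diffeomorphism $Q\to Q'$. When there are no short fibers, the induced map itself is one.
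\end{proposition}

\begin{proof}
Let $g\colon Q\to Q'$ be the map of Lemma \ref{L:local}. The orbits near which it lifts form an open set, so we must correct $g$ along a compact set of Hopf orbits. We do this one chart at a time.

Near a Hopf orbit, use the dilations of $X$ to replace the hypersurface $\{|\Phi|=1\}$ by one on which a linear function of $\nu$ is constant. Then both $M$ and $M'$ are modelled on $Y_1\times\C^2$. Here $T=T_1\times S^1$, the circle acts on $\C^2$ by scalars, and $T_1$ acts on $Y_1$ with quotient a manifold with corners $U$. The map $\psi$ has coordinates $(v,t)\in U\times[0,\epsilon)$, where $t=|z|^2$. So $g$ is a smooth family
\[
g_{v,t}\in\Diff^+(\CP^1),\qquad t>0 .
\]
The chart contains no point of $S_0$.

Let $V\subset U$ be the open set of those $v$ such that $g$ lifts near the orbit $(v,0)$. The $\C^2$ component of a lift is $T_1$-invariant. So it is a smooth family $L_v$ of $S^1$-equivariant local diffeomorphisms of $\C^2$ that preserve the norm. Conversely, any such family that induces $g$ gives the lift $(y,z)\mapsto(y,L_v(z))$. The expression $L_v(\sigma z)/\sigma$ is smooth and even in $\sigma$, and it is unitary at $\sigma=0$. It follows that:
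\begin{itemize}
\item over $V$, the family $g_{v,t}$ extends smoothly to $t=0$, with $g_{v,0}\in\So(3)$;
\item over $V$, the family $g_{v,\sigma(v)^2t}$ lifts near $t=0$, for any smooth function $\sigma$.
\end{itemize}
Also, a smooth family in $\So(3)$ that does not depend on $t$ lifts locally.

Let $A\subset V$ be closed in $U$, and let $A_1\subset U$ be compact. We modify $g$ in a compact part of the chart, away from $A$, so that it lifts along $A_1$ too. Let $D$ be a compact neighborhood of $A_1\sm V$ that is disjoint from $A$. Choose smooth functions as follows.
\begin{itemize}
\item $\sigma\colon U\to[0,1]$ vanishes exactly on $D$, and equals $1$ outside a compact set disjoint from $A$.
\item $\delta\colon U\to[0,\epsilon/2)$ is positive on $D\sm V$. Its support is compact and is disjoint from $A$ and from $A_1\sm\Int D$.
\item $b\colon[0,\epsilon)\to[0,1]$ equals $1$ near $0$ and vanishes for $t\geq\epsilon/2$.
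\item $\kappa(v,t)\in[0,1]$ has compact support in $\Int D\times[0,\epsilon)$, and equals $1$ near $(A_1\cap\operatorname{supp}\delta)\times\{0\}$.
\end{itemize}
With $\Pi$ as in Theorem \ref{T:smale}, put
\[
\tilde g_{v,t}=\Pi_{\kappa(v,t)}\bigl(g_{v,\tau(v,t)}\bigr),\qquad
\tau=b(t)\bigl(\sigma(v)^2t+\delta(v)\bigr)+\bigl(1-b(t)\bigr)t .
\]
For $t>0$, the function $\tau$ vanishes only where $\sigma=\delta=0$, and then $v\in V$. So $\tilde g$ is a smooth family.

Near a point of $A_1\cap\operatorname{supp}\delta$, and for small $t$, it equals $\Pi_1(g_{v,\delta(v)})$. This lies in $\So(3)$ and does not depend on $t$, so it lifts. Any other point of $A_1$ lies in $V$. Near it, and for small $t$, we have $g_{v,\tau}=g_{v,\sigma(v)^2t}$. The retraction does not change this family, because $\sigma=0$ wherever $\kappa\neq0$. So $\tilde g$ lifts there as well.

Cover the Hopf orbits where $g$ does not lift by the interiors of finitely many sets $A_1$. At each step, let $A$ consist of the sets already treated together with the Hopf values outside all these interiors. After finitely many steps we obtain a $\psi$-diffeomorphism.
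\end{proof}

\section{Proof of the uniqueness theorems}

An isomorphism $M\to M'$ induces an equivariant symplectomorphism $X\to X'$ that preserves the moment maps. So the conditions in both theorems are necessary, and we prove that they suffice.

\begin{proof}[Proof of Theorem A]
Let $i\colon S\to S'$ be part of an equivalence of paintings, and construct $E$ and $E'$ as in the previous section. Trivialize them by Proposition \ref{P:flat}. The resulting paintings $f$ and $f'$ extend to $\tS$ and $\tS'$. By the same proposition, there is a homeomorphism $\gamma\colon\Sigma\to\Sigma'$ such that $\gamma f$ and $f'i$ are homotopic through paintings of $S_\tall$.

After an isotopy of $\gamma$, and a relabelling of the collar coordinates, $\mathrm{id}\times\gamma$ is an isomorphism $E\to E'$. By Lemmas \ref{L:push} and \ref{L:rigid}, it is isotopic to a rigid one. Proposition \ref{P:hopf} gives a $\psi$-diffeomorphism $g$. By Lemma \ref{L:lift}(1), it remains to show that $o(g)\in H^2(Q;\Lambda)$ vanishes.

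\emph{Case 1: $Z\neq\emptyset$.} Then $Q$ is obtained from $B\times\Sigma$ by collapsing $B\times\{x\}$ for each $x\in\partial\Sigma$. If $B\neq\bS$, then $Q$ is homotopy equivalent to $\Sigma$, which has nonempty boundary. If $B=\bS$, then $n\geq3$ and $Q=\partial(D^n\times\Sigma)$. This is $S^{n+1}$ or a connected sum of copies of $S^1\times S^n$. In both cases $H^2(Q;\Lambda)=0$.

\emph{Case 2: some fiber is short.} The map $\psi\colon Q\to B$ is proper, $B$ is contractible, and the fibers are points or spheres. So $R^1\psi_*\Lambda=0$, and $R^2\psi_*\Lambda$ is the extension by zero of a constant sheaf on $B_\tall$. This sheaf has no nonzero global section, since $B_\tall$ is connected and is not closed in $B$. The Leray spectral sequence gives $H^2(Q;\Lambda)=0$.

\emph{Case 3: $Z=\emptyset$ and all fibers are tall.} Then $Q\cong B\times\Sigma$, so $o(g)$ is determined by $o(g)[\Sigma]\in\Lambda$. By Lemma \ref{L:lift}(2), this vector is annihilated by every regular value $u$. Hence it is zero.
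\end{proof}

\begin{proof}[Proof of Theorem B]
Let $g\colon Q\to Q'$ be the given homeomorphism, and let $i=g|_S$. There are no short fibers, so $\tS=S$. The map $g$ lifts to a homeomorphism of the bundles $E\to E'$, whose restriction to the boundary does not depend on $u\in B$. By the facts recalled before Proposition \ref{P:flat}, there is a path $g_t$ of such homeomorphisms from $g_0=g$ to an isomorphism $g_1$.

We correct this path so that it is constant on $S$. Let $f_t=g_t|_S$. As in Lemma \ref{L:rigid}(1), choose a smooth approximation $\tilde f_t$ with the same ends, and a smooth isotopy $h_t$ of $E'$ with $h_0=\mathrm{id}$ and $h_t\circ i=\tilde f_t$. Slide $f_t$ to $\tilde f_t$ along short geodesics in the fibers. This motion extends in the same way to bundle homeomorphisms $k_t$, continuous in $t$, with $k_0=k_1=\mathrm{id}$. Here one uses vertical vector fields that are smooth along the fibers and continuous in the parameters. Then $h_t^{-1}k_tg_t$ is an isotopy relative to $S$ from $g$ to an isomorphism.

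By Lemma \ref{L:rigid}(2) and Proposition \ref{P:hopf}, the map $g$ is therefore isotopic relative to $S$ to a $\psi$-diffeomorphism $\hat g$. Locally, $Q^\circ$ is the product of an interval with $D^2/(\Z/k)$. Homeomorphisms and isotopies that preserve the labels lift to these branched covers. So $g$ and $\hat g$ induce the same map on orbifold cohomology, and $\hat g$ respects the Chern classes. Parts (3) and (1) of Lemma \ref{L:lift} finish the proof.
\end{proof}

\section{Actions that are not of Reeb type}

Part (2) of Theorem C is contained in Lemma \ref{L:convex}.

\begin{proof}[Proof of Theorem C, part \textup{(1)}]
Since $Z=\emptyset$ and the action is not of Reeb type, the largest linear subspace $L$ of $C$ is nonzero. The function $\varrho$ is concave and positive on $\Int C$, so it is invariant under translation by $L$. It is homogeneous, so it tends to zero along $L$. Hence the fibers over $L\cap\bS$ are short.

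Each wall is a corner of $\varrho$, so it contains $L$. Each facet of $C$ also contains $L$. Therefore the Lie algebra of every one dimensional stabilizer annihilates $L$. In any model, $\fh=m^\perp$ is spanned by vectors with at most two nonzero entries, and these span the stabilizer algebras of nearby orbits. So $L\subset\fh^0$ at every orbit.

Fix $u\in L\cap\bS$. Let $Y_\pm$ be the local models over $\pm u$, and let $N_\pm\subset Y_\pm$ be the hypersurfaces $\{|\Phi|=1\}$. These models are short, with moment image $C$ and with $\fh^0=L$. So $N_\pm$ are closed complexity one contact manifolds with moment cone $C$. Project the constant vector field $u$ to $\bS$. Since $u\in\fh^0$ at every orbit, the projection lifts to invariant vector fields on $M$ and on $N_+$. We may choose them to agree near the orbit over $u$. Their flows extend the local identification to a $\psi$-$T$-diffeomorphism between the complements of the fibers over $-u$. The same holds for $N_-$ and the fibers over $u$.

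We claim that the labels over $u$ and $-u$ agree. If $\dim L\geq2$, this holds because the label is locally constant along $L\cap\bS$. If $\dim L=1$, the preimage of the equator $u^\perp$ gives an equivariant diffeomorphism
\[
T\times_{H_+}S^{2h+1}\cong T\times_{H_-}S^{2h+1},\qquad h\geq1 .
\]
The image of the first integral cohomology of this space in $H^1(T;\Z)$ is the group of characters that are trivial on $H_\pm$. So $H_+=H_-$. The dimensions of the fixed sets of subgroups determine the kernels of the weights, with multiplicities. The weights are nonzero on $\fh$, so this determines them up to sign. The signs are fixed, because the weights lie in the cone $C/L$, which contains no line. This proves the claim.

Thus $M$ and $N_+$ have isomorphic skeleta and equivalent paintings, and Theorem A applies.
\end{proof}

\begin{definition}\label{D:abstract}
An \textbf{abstract skeleton} over a unimodular cone $C$ is a compact Hausdorff space $S$ with a continuous map $\psi\colon S\to B$ and a label at each point, subject to the following condition. Each $s\in S$ has a neighborhood that is isomorphic to a neighborhood of the central orbit in the skeleton of $\{|\Phi|=1\}\subset Y_s$. Here $Y_s$ is a tall exceptional model whose moment image agrees with $C$ near $\psi(s)$.
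\end{definition}

\begin{proof}[Proof of the converse in Theorem C]
Let $f\colon S\to\Int\Sigma$ be the painting. Let $Q$ be obtained from $B\times\Sigma$ by collapsing $B\times\{x\}$ for each $x\in\partial\Sigma$. The description in Case 1 above, and the assumption on $C$ and $n$, give $H^3(Q;\Lambda)=0$.

\emph{The $T$-manifold.} As in Lemma \ref{L:rigid}(1), we may assume that $f$ is smooth. Then $S\subset B\times\Sigma$ lies along a germ of smooth local sections. Normal coordinates for a metric on $\Sigma$ give an oriented fiber coordinate $w$ near each point of $S$. It vanishes on the section, and it is unique up to a phase that depends on $u$.

Cover $S$ by finitely many models $Y_c$, and choose a subordinate partition of unity $\chi_c$ by base functions. As in Lemma \ref{L:ratio}, $|P_c/P_s|$ is a well defined smooth positive function near the center of $Y_s$ whenever $s$ lies in $Y_c$. Put
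\[
w_s=P_s\prod_c|P_c/P_s|^{\chi_c}.
\]
By Lemma \ref{L:coord}, the equation $w=w_s$ identifies a neighborhood of $s$ in $Q$ with the quotient of an open subset of $\{|\Phi|=1\}\subset Y_s$. Cover the rest of $Q$ by the regular models, using $Y_0\times\R$ along $\partial\Sigma$.

The proof of Lemma \ref{L:local} shows that the identity of $Q$ lifts locally to a $\psi$-$T$-diffeomorphism between any two of these models. After refining the cover, choose lifts on the overlaps. Their failure to be compatible on triple overlaps is a two-cocycle in $\mathcal T$. By \eqref{E:sheaf}, its class lies in $H^3(Q;\Lambda)=0$. So the lifts can be corrected, and the models glue to a closed connected $T$-manifold $M$ with orbit space $Q$. We orient $M$ by \eqref{E:vol} and the orientation of $\Sigma$.

\emph{The contact form.} We adapt the construction of Thurston and Winkelnkemper \cite{TW}. Let $(\rho,s)$ be collar coordinates on $\Sigma$. Extend $\rho$ to a smooth function that is positive on $\Int\Sigma$ and equals $1$ near $f(S)$. Put $\Psi=\rho\psi$.

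Each model carries an invariant one-form with moment map $\Psi$. Along $\partial\Sigma$ it is the standard primitive $\lambda_0$ of the symplectic form of $Y_0$. Elsewhere it is $\rho$ times the standard contact form on $\{|\Phi|=1\}$. Patch these forms with a partition of unity that consists of base functions near $S$, and call the result $\alpha_0$. The differentials of base functions do not contribute to \eqref{E:vol}. So $\vol(\alpha_0)>0$ over a neighborhood $W$ of $S$.

We claim that there is a one-form $\beta$ on $B\times\Int\Sigma$ with these properties:
\begin{itemize}
\item $\beta=ds/\rho$ near the boundary, and $\beta=0$ near $S$;
\item the restriction of $d\beta$ to the fibers is nonnegative, and it is positive outside $W$.
\end{itemize}
These conditions are preserved by partitions of unity on $B$, so we may work over a small open subset of $B$. There $S$ lies in finitely many small disjoint discs of $\Sigma$ that are contained in $W$. Choose a nonnegative two-form on $\Int\Sigma$ that vanishes near the discs, is positive outside $W$, and equals $d(ds/\rho)$ near the boundary. We may arrange that its integral over $\{\rho\geq\epsilon\}$ equals the positive number $\int_{\rho=\epsilon}ds/\rho$. It then has a primitive that equals $ds/\rho$ near the boundary. Subtracting an exact form makes this primitive vanish on the discs. This proves the claim.

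The form $\rho\beta$ pulls back to a smooth basic form on $M$. By Proposition \ref{P:gray},
\[
\vol(\alpha_0+N\rho\beta)=\vol(\alpha_0)+N\,\Omega
\]
for a fixed form $\Omega$. By \eqref{E:vol}, $\Omega\geq0$. At a regular orbit outside $Z$, the product model shows that $\Omega>0$ wherever $d\beta$ is positive on the fiber. Along $Z$ we have $\Omega=ds\wedge(d\lambda_0)^n\neq0$. So $\Omega>0$ outside $W$, and $\alpha_0+N\rho\beta$ is a contact form for large $N$.

Its moment map is $\Psi$. Near $S$ it is joined to the model forms by segments of contact forms, so it has the prescribed labels. Its page is $\Sigma$, and its painting is $f$.
\end{proof}

\begin{example}
Let $n\geq3$, and suppose that $Z\neq\emptyset$ and that the skeleton is empty. By Theorem A, $M$ is isomorphic to the contact boundary of the Liouville manifold $\widehat\Sigma\times Y_0$. Here $\widehat\Sigma$ is the completed page, and $Y_0=T^*T^{n-h}\times\C^h$ has moment image $C$. This applies to every free action with $n\geq3$: the cone then has no boundary, so $Z\neq\emptyset$ by Lemma \ref{L:convex}.
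\end{example}

\begin{example}
The painting cannot be omitted from Theorem A. Let $n=4$ and $C=\ft^*$, and let $\Sigma$ be a disc in $\C$. Take two distinct circles $H_1,H_2\subset T$, each with weights $1$ and $-1$. Let $S$ be the disjoint union of the two great spheres $\fh_k^0\cap\bS$. Their images meet in a circle. A painting is a pair of maps $f_1,f_2$ from these spheres to $\Int\Sigma$ whose difference does not vanish on that circle. The winding number of the difference is invariant under equivalence, and it can be any integer. By Theorems A and C, there are infinitely many pairwise nonisomorphic nine dimensional contact manifolds with this moment cone, this page, and this skeleton.
\end{example}

\begin{thebibliography}{CDM}

\bibitem[Bo]{Bo} F.~Bourgeois, \emph{Odd dimensional tori are contact manifolds}, Int. Math. Res. Not. (2002), no.~30, 1571--1574.

\bibitem[BG]{BG} C.~P.~Boyer and K.~Galicki, \emph{A note on toric contact geometry}, J. Geom. Phys. \textbf{35} (2000), 288--298.

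\bibitem[Ch]{Ch} R.~Chiang, \emph{Complexity one Hamiltonian $\mathrm{SU}(2)$ and $\mathrm{SO}(3)$ actions}, Amer. J. Math. \textbf{127} (2005), 129--168.

\bibitem[CK]{CK} R.~Chiang and Y.~Karshon, \emph{Convexity package for momentum maps on contact manifolds}, Algebr. Geom. Topol. \textbf{10} (2010), 925--977.

\bibitem[CKi]{CKi} Y.~Cho and M.~K.~Kim, \emph{Log-concavity of complexity one Hamiltonian torus actions}, C. R. Math. Acad. Sci. Paris \textbf{350} (2012), 845--848.

\bibitem[CDM]{CDM} M.~Condevaux, P.~Dazord and P.~Molino, \emph{G\'eom\'etrie du moment}, Travaux du S\'eminaire Sud-Rhodanien de G\'eom\'etrie I, Publ. D\'ep. Math. Lyon (1988), 131--160.

\bibitem[DM]{DM} J.-P.~Dufour and P.~Molino, \emph{Compactification d'actions de $\R^n$ et variables action-angle avec singularit\'es}, Math. Sci. Res. Inst. Publ. \textbf{20}, Springer, 1991, 151--167.

\bibitem[ES]{ES} C.~J.~Earle and A.~Schatz, \emph{Teichm\"uller theory for surfaces with boundary}, J. Differential Geom. \textbf{4} (1970), 169--185.

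\bibitem[El]{El} L.~H.~Eliasson, \emph{Normal forms for Hamiltonian systems with Poisson commuting integrals---elliptic case}, Comment. Math. Helv. \textbf{65} (1990), 4--35.

\bibitem[GLS]{GLS} V.~Guillemin, E.~Lerman and S.~Sternberg, \emph{Symplectic fibrations and multiplicity diagrams}, Cambridge University Press, 1996.

\bibitem[GS]{GS} V.~Guillemin and S.~Sternberg, \emph{A normal form for the moment map}, Differential geometric methods in mathematical physics, Reidel, Dordrecht, 1984.

\bibitem[HS]{HS} A.~Haefliger and E.~Salem, \emph{Actions of tori on orbifolds}, Ann. Global Anal. Geom. \textbf{9} (1991), 37--59.

\bibitem[Ha]{Ha} M.-E.~Hamstrom, \emph{Homotopy groups of the space of homeomorphisms on a $2$-manifold}, Illinois J. Math. \textbf{10} (1966), 563--573.

\bibitem[Ka]{Ka} Y.~Karshon, \emph{Periodic Hamiltonian flows on four dimensional manifolds}, Mem. Amer. Math. Soc. \textbf{141} (1999), no.~672.

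\bibitem[KT1]{KT1} Y.~Karshon and S.~Tolman, \emph{Centered complexity one Hamiltonian torus actions}, Trans. Amer. Math. Soc. \textbf{353} (2001), 4831--4861.

\bibitem[KT2]{KT2} Y.~Karshon and S.~Tolman, \emph{Complete invariants for Hamiltonian torus actions with two dimensional quotients}, J. Symplectic Geom. \textbf{2} (2003), 25--82.

\bibitem[Le]{Le} E.~Lerman, \emph{Contact toric manifolds}, J. Symplectic Geom. \textbf{1} (2003), 785--828.

\bibitem[LW]{LW} J.~Li and J.~Watts, \emph{The orientation-preserving diffeomorphism group of $S^2$ deforms to $\mathrm{SO}(3)$ smoothly}, Transform. Groups \textbf{16} (2011), 537--553.

\bibitem[Li]{Li} Y.~Liu, \emph{Skeletons and toric extensions of maximally short complexity one spaces}, arXiv:2607.28837.

\bibitem[Lu1]{Lu1} R.~Lutz, \emph{Structures de contact sur les fibr\'es principaux en cercles de dimension trois}, Ann. Inst. Fourier \textbf{27} (1977), no.~3, 1--15.

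\bibitem[Lu2]{Lu2} R.~Lutz, \emph{Sur la g\'eom\'etrie des structures de contact invariantes}, Ann. Inst. Fourier \textbf{29} (1979), no.~1, 283--306.

\bibitem[Ma]{Ma} C.-M.~Marle, \emph{Mod\`ele d'action hamiltonienne d'un groupe de Lie sur une vari\'et\'e symplectique}, Rend. Sem. Mat. Univ. Politec. Torino \textbf{43} (1985), 227--251.

\bibitem[MZ]{MZ} E.~Miranda and N.~T.~Zung, \emph{Equivariant normal form for nondegenerate singular orbits of integrable Hamiltonian systems}, Ann. Sci. \'Ecole Norm. Sup. \textbf{37} (2004), 819--839.

\bibitem[Ni]{Ni} K.~Niederkr\"uger, \emph{$5$-dimensional contact $\mathrm{SO}(3)$-manifolds and Dehn twists}, Geom. Dedicata \textbf{117} (2006), 85--110.

\bibitem[No]{No} H.~Nozawa, \emph{Five dimensional $K$-contact manifolds of rank $2$}, arXiv:0907.0208.

\bibitem[Sc]{Sc} G.~W.~Schwarz, \emph{Smooth functions invariant under the action of a compact Lie group}, Topology \textbf{14} (1975), 63--68.

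\bibitem[Sm]{Sm} S.~Smale, \emph{Diffeomorphisms of the $2$-sphere}, Proc. Amer. Math. Soc. \textbf{10} (1959), 621--626.

\bibitem[TW]{TW} W.~P.~Thurston and H.~E.~Winkelnkemper, \emph{On the existence of contact forms}, Proc. Amer. Math. Soc. \textbf{52} (1975), 345--347.

\end{thebibliography}

\end{document}
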